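# A short proof of the boundary Harnack principle for the degenerate parabolic $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local boundary Harnack principle of Avelin, Kuusi and Nyström for $u_t=\Delta_pu$, $p>2$, in $C^{1,1}$ cylinders, with constants that are stable as $p\to2$. We deduce it from one intrinsic Harnack inequality for $u/\operatorname{dist}(\cdot,\partial\Omega)$, valid up to the boundary. The only inputs are the comparison principle and interior equicontinuity in space. We use no previously known Harnack inequality, no Harnack chain, no Carleson estimate and no iteration.

## 1. Introduction

### Setting

Let $p>2$ and let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain satisfying the ball condition with radius $r_0$. Thus each $x'\in\partial\Omega$ has a unit vector $\nu(x')$ such that
$$B_\rho(x'+\rho\nu(x'))\subset\Omega,\qquad B_\rho(x'-\rho\nu(x'))\cap\Omega=\emptyset\qquad(0<\rho\le r_0).$$
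Put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. Fix $x_0\in\partial\Omega$ and $0<r<r_0$, and let $a=x_0+\frac r2\nu(x_0)$, so that $d(a)=r/2$.

A *solution* is a continuous, nonnegative, local weak solution of
$$u_t=\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)\quad\text{in }\Omega\times(0,T).$$

**Theorem 1** (Avelin–Kuusi–Nyström [3, Theorem 9.4]). *There are $c_4,c_6\ge1$ depending only on $n,p$, and for each $\sigma\in(0,1)$ a constant $c_5=c_5(n,p,\sigma)$, all stable as $p\to2$, with the following property.*

*Let $u,v$ be solutions with $u(A_-)=v(A_-)>0$, where $A_-=(a,t_0)$. Put*
$$\theta_-=u(A_-)^{2-p},\qquad t_+=t_0+2c_4\theta_-r^p,\qquad A_+=(a,t_+).$$
*Assume that $\theta_-r^p<t_0$, $t_+<T$ and $v(A_+)\ge u(A_+)$. Then $u(A_+)>0$. Put*
$$\theta_+=c_6^{-1}u(A_+)^{2-p},\qquad t_1=t_+-\theta_+r^p .$$
*Then $5\theta_+\le\theta_-$, and there is $t^*\in(t_1,t_+)$ such that the following holds with $A^*=(a,t^*)$ and $\theta^*=c_6^{-1}v(A^*)^{2-p}$.*

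*If $x\in\Omega\cap B_r(x_0)$ and $u,v$ vanish continuously on*
$$\big(\partial\Omega\cap \overline B_{\sigma r}(x)\big)\times(t_+-5\theta_+r^p,\ t_1),$$
*then*
$$\frac1{c_5^2}\,\frac{u(A_-)}{v(A^*)}\le\frac{u(x,t)}{v(x,t)}\le c_5^2\,\frac{u(A_+)}{v(A_-)}\qquad\text{for } t_1-\theta^*r^p<t<t_1 .$$

In particular, vanishing on $\partial\Omega\cap B_r(x_0)$ gives the estimate in $\Omega\cap B_{(1-\sigma)r}(x_0)$. Vanishing on $\partial\Omega\cap B_{(1+\sigma)r}(x_0)$ gives it in all of $\Omega\cap B_r(x_0)$.

**Remark on $\sigma$.** The arXiv version of [3] prints the same ball $B_r(x_0)$ in the hypothesis and the conclusion, although the proof of its Lemma 9.1 treats a smaller ball. Some margin is necessary. Let $p=n\ge3$, $x_0=0$, and let $\Omega\subset\{x_n>0\}$ coincide with this half-space in $B_{2r}(0)$. By conformal invariance, $u=x_n/|x-re_1|^2$ is a stationary solution, as is $v=x_n/|a-re_1|^2$. They agree at $a$ and vanish continuously on $\partial\Omega\cap B_r(0)$, but $u/v$ is unbounded in $\Omega\cap B_r(0)$. Theorem 1 allows every positive margin, and otherwise has the hypotheses and conclusion of [3].

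### Previous results

For $p=2$ the theory goes back to Kemper [12], Salsa [17] and Fabes–Garofalo–Salsa [8]. For $2n/(n+1)<p<2$, boundary Harnack inequalities are due to Kuusi–Mingione–Nyström [16] and Avelin–Gianazza–Salsa [2]. The latter paper also proves a Carleson estimate and a linear upper bound for $p>2$.

To my knowledge, the only proof of Theorem 1 is the one in [3], whose estimates are quoted in the sequel [1]. It starts from DiBenedetto's intrinsic Harnack inequality [6], Kuusi's weak Harnack inequality [15], and boundary oscillation decay. It then requires:

- forward and backward Harnack chains with controlled waiting times [3, §3];
- a Carleson estimate, proved by constructing an infinite sequence of points [3, §4];
- two barriers [3, §6];
- a decay estimate that uses an exponential change of time and further results of [15] (see [3, §7]).

### What is new

We replace this argument by a direct proof of the following inequality.

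Extend solutions by zero outside $\Omega$. Call a compact cylinder $Q\subset\mathbb R^n\times(0,T)$ *admissible* for $u$ if $u$ vanishes continuously at every point of $Q\cap(\partial\Omega\times\mathbb R)$. This set may be empty. The function $u$ is continuous on any admissible cylinder.

**Theorem 2.** *There is $\mu=\mu(n,p)\in(0,1)$, and for each $\sigma\in(0,1)$ there is $N=N(n,p,\sigma)\ge1$, both stable as $p\to2$, with the following property. Let $u$ be a solution, $x,y\in\Omega\cap B_r(x_0)$, $\lambda>0$ and $h=\lambda^{2-p}r^p$. Suppose that*
$$\overline B_{\sigma r}(x)\times\big[t-\tfrac15N^{2-p}h,\ t\big]\ \text{ is admissible},\qquad \tfrac1{10}h\le s-t\le2h,\qquad s<T .$$
*Then*
$$u(x,t)\ge N\lambda\,\frac{d(x)}r\quad\Longrightarrow\quad u(y,s)\ge\mu\lambda\,\frac{d(y)}r .$$

Taking $x=a$ gives the lower bound needed for Theorem 1. The contrapositive with $y=a$ gives the upper bound.

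The proof of Theorem 2 has two steps. First, maximizing one weighted function produces a ball, of unknown radius $\rho$, on which $u\gtrsim\rho^{-\gamma}$. Here $\gamma$ may be prescribed. Second, one explicit subsolution moves and inflates this ball until it becomes an interior ball containing $y$, tangent to $\partial\Omega$ if $y$ is near the boundary. It loses exactly the factor $\rho^\gamma$, arrives at the prescribed time $s$, and vanishes linearly at its edge. One comparison therefore does the work of the Harnack chains, the decay estimate and the Hopf lemma.

**Credits.** The weighted maximum and the use of moving barriers go back to Krylov and Safonov [14]. DiBenedetto [6, Ch. VI] combined such a maximum with Hölder continuity and an expanding subsolution to prove the interior Harnack inequality. Our observation is that this scheme can be run once, up to the boundary, and then gives the whole theorem. The profile $f$ below is E. Hopf's, and the curves are those of F. John's condition. Lemma 3 is a standard exterior-ball argument; compare [7]. Arguing backwards in time by contraposition, and choosing $t^*$ by continuity, are as in [2, 3].

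We do not reprove the other results of [3], on NTA domains, boundary measures and global solutions.

## 2. Tools

Write
$$Q(z,\tau;\rho,M)=\overline B_\rho(z)\times[\tau-M^{2-p}\rho^p,\ \tau].$$
"Scaling" refers to the invariance of the equation under translations and under $u\mapsto M^{-1}u(\rho x,M^{2-p}\rho^pt)$. We use two classical facts.

**(C) Comparison** ([13], [4, Theorem 2.4]). *Let $W\subset\mathbb R^n\times(-\infty,s)$ be bounded and open. Let $w_1$ be a continuous weak subsolution and $w_2$ a continuous weak supersolution in $W$, one of them continuous on $\overline W$. If $\limsup(w_1-w_2)\le0$ at every point of $\partial W\cap\{t<s\}$, then $w_1\le w_2$ in $W$.*

**(E) Interior equicontinuity** ([6, Ch. III]). *There is $\varepsilon=\varepsilon(n,p)\in(0,1)$ such that if $u$ is a solution and $u\le M$ on $Q(z,\tau;\rho,M)\subset\Omega\times(0,T)$, then*
$$u(\cdot,\tau)\ge u(z,\tau)-M/4\quad\text{on }B_{\varepsilon\rho}(z).$$

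Fact (E) is a weak form of the interior Hölder estimate. The appendix recalls a short proof, which also shows that $\varepsilon$ is uniform as $p\to2$. All constants chosen below stay bounded, and bounded away from zero, when $p$ ranges over a bounded interval $(2,P]$. This is the asserted stability.

Both of our barriers are made from
$$f(\xi)=e^{\alpha(1-|\xi|^2)}-1,\qquad\alpha\ge1.$$
Direct differentiation gives
$$|\nabla f|=2\alpha|\xi|e^{\alpha(1-|\xi|^2)},\qquad
\Delta_pf=\frac{|\nabla f|^{p-1}}{|\xi|}\Big[(p-1)(2\alpha|\xi|^2-1)-(n-1)\Big].\tag{1}$$

## 3. Finding a ball on which $u$ is large

**Lemma 3.** *There is $C_0=C_0(n)\ge4$ with the following property. If $z\in\Omega$, $\rho\le r_0$, and $u\le M$ on an admissible cylinder $Q(z,\tau;\rho,M)$, then*
$$u(z,\tau)\le C_0M\,d(z)/\rho.$$

*Proof.* Scale so that $\rho=4$ and $M=1$. We may assume $d(z)<1$. Let $B_1(b)$ be the exterior ball at a boundary point nearest to $z$, and let $D=\Omega\cap B_2(b)$. Then $|z-b|\le1+d(z)<2$, so $z\in D\subset B_4(z)$.

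Take $\alpha=n$. By (1), $\Delta_pf\ge\frac12|\nabla f|^{p-1}$ for $1\le|\xi|\le2$. So we can choose $C_1=C_1(n)\ge1$ with $\Delta_p(C_1f)\ge1$ on this annulus and $-C_1f\ge1$ on $|\xi|=2$. Then
$$w(x,t)=\tau-t-C_1f(x-b)$$
is a nonnegative supersolution in $D\times(\tau-1,\tau)$. We have $w\ge1\ge u$ where $t=\tau-1$ or $|x-b|=2$, and $u=0$ on the rest of the parabolic boundary. By (C),
$$u(z,\tau)\le-C_1f(z-b)\le C_1n(|z-b|^2-1)\le3C_1n\,d(z).$$
Take $C_0=12C_1n$. ∎

**Lemma 4.** *For every $\gamma>0$ there is $\kappa=\kappa(n,p,\gamma)\in(0,1)$ with the following property. Let $x\in\Omega$ and $\delta\le r_0$. Suppose that $Q=Q(x,t;\delta,\Lambda)$ is admissible and*
$$u(x,t)>2C_0\Lambda\, d(x)/\delta.$$
*Then there are $(z,\tau)\in Q$ and $0<\rho\le\delta/2$ such that*
$$B_\rho(z)\subset\Omega\qquad\text{and}\qquad u(\cdot,\tau)\ge\kappa\Lambda(\delta/\rho)^\gamma\ \text{ on }B_\rho(z).$$

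*Proof.* Scale so that $\delta=\Lambda=1$. Let $F(q)$ be the maximum of $u$ over $Q(x,t;q,1)$. The function $F$ is continuous and nondecreasing, and $F(\frac12)>1$ by Lemma 3.

Choose $q\in[\frac12,1)$ maximizing $(1-q)^\gamma F(q)$ over $[\frac12,1]$. Choose $(z,\tau)\in Q(x,t;q,1)$ with $u(z,\tau)=F(q)=:M$. Then
$$M\ge\big(2(1-q)\big)^{-\gamma}\ge1,\tag{2}$$
and in particular $z\in\Omega$.

Put $\ell=(1-2^{-1/\gamma})(1-q)$, so that $(1-q-\ell)^\gamma=\frac12(1-q)^\gamma$. Maximality gives $F(q+\ell)\le2M$. Since $(2M)^{2-p}\le1$ and $q^p+\ell^p\le(q+\ell)^p$, we have
$$Q(z,\tau;\ell,2M)\subset Q(x,t;q+\ell,1).$$
Hence $u\le2M$ on $Q(z,\tau;\ell,2M)$.

Lemma 3 now gives $M\le2C_0Md(z)/\ell$, that is, $d(z)\ge\ell/(2C_0)$. So (E) applies in $Q(z,\tau;\ell/(3C_0),2M)$ and yields
$$u(\cdot,\tau)\ge M/2\quad\text{on }B_\rho(z)\subset\Omega,\qquad\rho=\frac{\varepsilon\ell}{3C_0}\le\frac12 .$$
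The ratio $\rho/(1-q)$ depends only on $n,p,\gamma$, so (2) completes the proof. ∎

## 4. Moving the ball

**Lemma 5.** *For $L,H\ge1$ there are $\gamma>0$ and $K>1$, depending only on $n,p,L,H$, with the following property. Let $0<\rho\le\frac12$, and let $\zeta:[\rho,1]\to\mathbb R^n$ be piecewise linear and $L$-Lipschitz, with*
$$B_R(\zeta(R))\subset\Omega\qquad(\rho\le R\le1).\tag{3}$$
*Let $\tau,s\in(0,T)$ with $1\le s-\tau\le H$. If a solution $u$ satisfies $u(\cdot,\tau)\ge K\rho^{-\gamma}$ on $B_\rho(\zeta(\rho))$, then*
$$u(y,s)\ge K^{-1}\big(1-|y-\zeta(1)|\big)\qquad\text{for }y\in B_1(\zeta(1)).$$

*Proof.* Take $\alpha=2(n+L+1)$. For $\frac12\le|\xi|\le1$ we have $|\nabla f|\ge1$, and the bracket in (1) is at least $\alpha/2-n=L+1$. Hence $\Delta_pf\ge(L+1)|\nabla f|$ there. For $|\xi|\le\frac12$ we have $f\ge1$, while $\nabla f$ and $\Delta_pf$ are bounded. So we can fix $\gamma>0$ such that
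$$(L+1)|\nabla f|-\gamma f\le k\,\Delta_pf\quad\text{in }B_1(0),\qquad\text{for all }k\in[1,2pH].\tag{4}$$

Put
$$m=p+\gamma(p-2),\qquad\eta=(p/m)^{1/(p-2)},\qquad S=\frac{s-\tau}{1-\rho^m}\in[1,2H].$$
Since $1\le m/p\le e^{\gamma(p-2)}$, we have $e^{-\gamma}\le\eta\le1$. The radius
$$R(t)=\Big(\rho^m+\frac{t-\tau}S\Big)^{1/m}$$
grows from $\rho$ at time $\tau$ to $1$ at time $s$, and $R'=R^{1-m}/(mS)$. Define
$$\psi(x,t)=\eta R^{-\gamma}f(\xi),\qquad\xi=\frac{x-\zeta(R)}R,\qquad R=R(t),$$
on $W=\{(x,t):\tau<t<s,\ |\xi|<1\}$. By (3), $W\subset\Omega\times(0,T)$.

The function $\psi$ is Lipschitz, and smooth except at finitely many times. Using $\eta^{p-2}=p/m$ and $\gamma(p-1)+p=m+\gamma$, we compute
$$\psi_t=\frac{\eta R^{-m-\gamma}}{mS}\Big[-\gamma f-(\xi+\zeta'(R))\cdot\nabla f\Big],\qquad
\Delta_p\psi=\frac{\eta R^{-m-\gamma}}{mS}\;pS\,\Delta_pf .$$
As $|\xi+\zeta'|\le L+1$, inequality (4) with $k=pS$ shows that $\psi$ is a subsolution in $W$.

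Let $K=e^{\alpha+\gamma}$. Where $|\xi|=1$ we have $\psi=0$, and $u\ge0$ everywhere. At time $\tau$ we have $\psi\le e^\alpha\rho^{-\gamma}\le u$ on $B_\rho(\zeta(\rho))$. By (C), $\psi\le u$ in $W$. Letting $t\uparrow s$ and using $f(\xi)\ge1-|\xi|$ in $B_1(0)$, we get
$$u(y,s)\ge\eta f(y-\zeta(1))\ge K^{-1}\big(1-|y-\zeta(1)|\big).\qquad∎$$

The ball condition provides the curve $\zeta$.

**Lemma 6.** *Suppose $r_0\ge5$. Let $y,z\in\Omega\cap B_6(x_0)$ and $0<\rho\le\min\{d(z),\frac12\}$. There is a piecewise linear $84$-Lipschitz curve $\zeta:[\rho,1]\to\mathbb R^n$ satisfying (3), with*
$$\zeta(\rho)=z,\qquad1-|y-\zeta(1)|=\min\{d(y),1\}.$$

*Proof.* Call $P$ a *centre* if $B_5(P)\subset\Omega$. We claim that $d\ge1$ on any segment of length at most $16$ joining two centres. Indeed, if $B_5(b)$ is an exterior ball, both endpoints are at distance at least $10$ from $b$. Every point of the segment is then at distance at least $\sqrt{10^2-8^2}=6$ from $b$. Each boundary point is at distance $5$ from such a $b$, so the segment stays at distance at least $1$ from $\partial\Omega$. This proves the claim.

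Let $w\in\{y,z\}$. If $d(w)\ge5$, put $w^+=w$. Otherwise let $w'$ be a nearest boundary point and put $w^+=w'+5\nu(w')$. In the latter case $w=w'+d(w)\nu(w')$, because $B_{d(w)}(w)$ is tangent to the exterior ball at $w'$. Moreover $d(w'+q\nu(w'))=q$ for $0<q\le5$.

In both cases $w^+$ is a centre, at distance at most $5+6+5=16$ from the centre $O=x_0+5\nu(x_0)$. Put $y^*=y$ if $d(y)\ge1$, and $y^*=y'+\nu(y')$ otherwise. Then $1-|y-y^*|=\min\{d(y),1\}$.

The polygonal path $z,z^+,O,y^+,y^*$ has length at most $5+16+16+5=42$. At arc length $\ell$ from $z$ it satisfies $d\ge\min\{\rho+\ell,1\}$, and $d(y^*)\ge1$. Let $\zeta$ traverse it with speed $84$, starting at $R=\rho$, and then rest at $y^*$. It arrives by $R=\rho+\frac12\le1$, and $d(\zeta(R))\ge R$ throughout. ∎

## 5. Proof of Theorem 2

Scale so that $r=5$ and $\lambda=1$. Then $h=5^p$. Take $\gamma,K$ from Lemma 5 with $L=84$ and $H=3\cdot5^p$, and then $\kappa$ from Lemma 4. Set
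$$\mu=\frac1K,\qquad\delta=\min\big\{\sigma,(15C_0)^{(2-p)/2}\big\},\qquad\Lambda=\frac K{\kappa\delta^\gamma},\qquad N=\frac{15C_0\Lambda}\delta .$$
The cylinder $Q(x,t;\delta,\Lambda)$ has height
$$\Lambda^{2-p}\delta^p=(15C_0)^{p-2}\delta^2N^{2-p}\le N^{2-p}\le1 .$$
It therefore lies in the cylinder assumed to be admissible.

Suppose $u(x,t)\ge Nd(x)/5=3C_0\Lambda d(x)/\delta$. Lemma 4 gives $z\in B_6(x_0)$, $\tau\in[t-1,t]\cap(0,T)$ and $\rho\le\frac12$ such that
$$u(\cdot,\tau)\ge K\rho^{-\gamma}\quad\text{on }B_\rho(z)\subset\Omega .$$
Also $1\le5^p/10\le s-\tau\le2\cdot5^p+1\le H$. Apply Lemma 5 along the curve of Lemma 6. Since $d(y)<5$, we obtain
$$u(y,s)\ge K^{-1}\min\{d(y),1\}\ge\mu\,d(y)/5.\qquad∎$$

## 6. Proof of Theorem 1

Scale space and time so that $r=1$. Let $N=N(n,p,\sigma)$ and $N_0=N(n,p,\frac14)$ be the constants of Theorem 2, and put
$$N_1=3N_0/\mu,\qquad c_4=N_0^{p-2},\qquad c_5=NN_1,\qquad c_6=5N_1^{p-2}.$$
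Let $w$ denote either $u$ or $v$.

**Lower bound.** Apply Theorem 2 with starting point $A_-$, with $\sigma=\frac14$ and $\lambda=w(A_-)/N_0$. Then $h=c_4\theta_-$. The cylinder $\overline B_{1/4}(a)\times[t_0-\theta_-/5,t_0]$ lies in $\Omega\times(0,T)$, so it is admissible. Also $w(A_-)\ge N_0\lambda d(a)$. Hence
$$w(y,s)\ge\frac\mu{N_0}\,w(A_-)\,d(y)\qquad\text{for }y\in\Omega\cap B_1(x_0),\quad t_+-c_4\theta_-\le s\le t_+ .\tag{5}$$
At $(y,s)=A_+$ this gives $N_1u(A_+)\ge u(A_-)>0$. Therefore
$$5\theta_+=(N_1u(A_+))^{2-p}\le\theta_- .$$
As $c_4\ge1$, (5) holds for all $s\in[t_+-5\theta_+,t_+]$.

**Upper bound.** By (5), the function $\theta_w(s)=c_6^{-1}w(a,s)^{2-p}$ is finite, positive and continuous on $[t_1,t_+]$. Fix $s$ in this interval, and let $x$ be as in Theorem 1. Apply Theorem 2 with $y=a$ and $\lambda=N_1w(a,s)$, so that $h=5\theta_w(s)$. Its conclusion fails, because
$$\mu\lambda d(a)=\tfrac32N_0\,w(a,s)>w(a,s).$$
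Hence
$$w(x,t)\le c_5\,w(a,s)\,d(x)\tag{6}$$
whenever
$$\tfrac12\theta_w(s)\le s-t\le10\,\theta_w(s)\qquad\text{and}\qquad[t-\theta_w(s),t]\subset(t_+-5\theta_+,\,t_1).\tag{7}$$
The second condition ensures admissibility, since $\frac15N^{2-p}h\le\theta_w(s)$.

**Choice of $t^*$.** The function $s-t_1-\frac12\theta_v(s)$ is negative at $s=t_1$. It is positive at $s=t_+$, because $v(A_+)\ge u(A_+)$ gives $\theta_v(t_+)\le\theta_+$. Let $t^*\in(t_1,t_+)$ be a zero. Then
$$\theta^*=\theta_v(t^*)=2(t^*-t_1)<2\theta_+ .$$

**Conclusion.** For $t_1-\theta^*<t<t_1$ we have
$$\theta_+<t_+-t<3\theta_+,\qquad\tfrac12\theta^*<t^*-t<\tfrac32\theta^*,\qquad t-2\theta_+>t_+-5\theta_+ .$$
So (7) holds both for $(w,s)=(u,t_+)$ and for $(w,s)=(v,t^*)$. Since $\mu/N_0\ge1/c_5$, inequalities (5) and (6) give
$$\frac{u(A_-)}{c_5}\le\frac{u(x,t)}{d(x)}\le c_5\,u(A_+),\qquad\frac{v(A_-)}{c_5}\le\frac{v(x,t)}{d(x)}\le c_5\,v(A^*).$$
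Dividing proves Theorem 1. ∎

Inequality (5) is [3, Lemma 9.2]. Together with (6) for $(w,s)=(u,t_+)$, it gives the two-sided decay estimate [3, Theorem 9.3], with the margin $\sigma$. So the same constants $c_4,c_5,c_6$ serve in all three statements, as they do in [3].

## Appendix. A proof of (E)

Fact (E) is classical, and this appendix is included only for completeness. The argument is that of Ishii and Lions [10]; see [9] for equations of the present type.

Continuous weak solutions are viscosity solutions [11] of $u_t=\operatorname{tr}(\Sigma(\nabla u)^2D^2u)$, where
$$\Sigma(q)=|q|^{(p-2)/2}\Big(I+(\sqrt{p-1}-1)\frac{q\otimes q}{|q|^2}\Big).$$
Scale so that $0\le u\le1$ on $\overline B_1\times[-1,0]$. Let $2<p\le P$; the constants below depend only on $n$ and $P$. We show that
$$u(0,0)-u(y,0)\le L|y|^{1/2}\qquad(|y|\le1)$$
for some large $L\ge2$. Then (E) holds with $\varepsilon=(4L)^{-2}$.

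Suppose not. Put $\omega(w)=|w|^{1/2}$ and
$$\varphi(x,y,t)=L\omega(x-y)+4|x|^2-t-\beta/t.$$
For small $\beta>0$, the function $u(x,t)-u(y,t)-\varphi$ has a positive maximum on $\overline B_1\times\overline B_1\times[-1,0)$. At a maximum point, $t>-1$, $|x|<\frac12$, and $w=x-y$ satisfies $0<|w|<L^{-2}$. So the point is interior, and $\varphi$ is smooth near it. Put $e=w/|w|$ and $q=L\nabla\omega(w)=|q|e$. Then $|q|>L^2/2$.

For every $\epsilon>0$, the parabolic theorem on sums [5, Theorem 8.3] gives a limiting superjet $(b_1,q+8x,X)$ of $u$ at $(x,t)$ and a limiting subjet $(b_2,q,Y)$ at $(y,t)$ such that
$$b_1-b_2=\varphi_t\ge-1,\qquad\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\varphi+\epsilon(D^2\varphi)^2 .$$
Here $D^2\varphi$ is the Hessian in $(x,y)$.

Let $\Sigma_1=\Sigma(q+8x)$, $\Sigma_2=\Sigma(q)(I-2e\otimes e)$ and $Z=\Sigma_1-\Sigma_2$. The equation gives
$$b_1\le\operatorname{tr}(\Sigma_1^{\mathsf T}X\Sigma_1),\qquad b_2\ge\operatorname{tr}(\Sigma_2^{\mathsf T}Y\Sigma_2).$$
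Evaluate the matrix inequality on the vectors $(\Sigma_1e_i,\Sigma_2e_i)$, sum over $i$, and let $\epsilon\to0$. We obtain
$$-1\le8\operatorname{tr}(\Sigma_1^2)+L\operatorname{tr}\big(Z^{\mathsf T}D^2\omega(w)Z\big).$$
The matrix function $\Sigma$ is homogeneous and smooth away from $0$, and $|8x|/|q|\le8L^{-2}$. Therefore
$$Z=|q|^{(p-2)/2}\big(2\sqrt{p-1}\;e\otimes e+O(L^{-2})\big).$$
Since $D^2\omega(w)=|w|^{-3/2}\big(\tfrac12I-\tfrac34e\otimes e\big)$, it follows that
$$-1\le|q|^{p-2}\Big(C-L|w|^{-3/2}\big(p-1-CL^{-2}\big)\Big).$$
As $|q|\ge1$ and $|w|\le1$, this is false for $L$ large. ∎
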